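\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{statement}{Statement}[section]
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathsf E}
\newcommand\F{\mathcal F}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\DeclareMathOperator\rank{rank}

\title{Riesz products of involutions and $L_p$-approximation of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how small the dimension of a linear space can be if it approximates $N$
characters in $L_p$, $1\le p<2$. For the Walsh system we prove that
$$
d_n(\{w_1,\ldots,w_N\},L_p[0,1])\le C\Bigl(\frac{N^{\kappa(p)}\log N}{n}\Bigr)^{1/p},
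\quad \kappa(p)=\log_2(1+2^{p/2-1}).
$$
In $L_1$, for example, dimension $N^{0.772}$ is enough. The known lower bound
has the same form with $p/2$ in place of $\kappa(p)$, so the saving
$1-\kappa(p)$ is optimal up to a factor $2.2$ for all $p$. A saving of the
optimal order $2-p$ is also obtained for the trigonometric system and for the
characters of every finite abelian group.

We also show that the rank of Fourier and circulant matrices can be reduced to
$N^{1-\delta}$ by changing $N^\eps$ entries in each row, each by at most
$N^{1/2+\eps}$. This strengthens theorems of Dvir--Liu and of Malykhin.
\end{abstract}

\section{Introduction}

The subject of this paper is the approximation of $N$ characters by a space of
dimension much smaller than $N$, and the related low-rank approximation of
Fourier matrices. Below we recall what is known and formulate three theorems.
They are proved in Sections~\ref{sec_walsh}--\ref{sec_rigidity}, one per
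section.

\paragraph{Widths of the Walsh system.}
For a subset $W$ of a normed space $Y$ and a real $n\ge1$, the Kolmogorov width
is
$$
d_n(W,Y):=\inf_{\dim Q\le n}\,\sup_{v\in W}\,\inf_{u\in Q}\|v-u\|_Y,
$$
where $Q$ runs over linear subspaces of $Y$. Scalars are real for the Walsh
system and complex for other characters. All $L_p$-norms, including those on
finite sets, refer to the uniform probability measure. We write
$e(x):=\exp(2\pi ix)$.

In $L_2$ an orthonormal system of $N$ functions has width $(1-n/N)^{1/2}$, so
good approximation requires almost the full dimension. Malykhin
\cite[Theorem~1]{M22} found that this is not so in weaker norms. Using the
construction of Alman and Williams~\cite{AW17}, he proved that for $1\le p<2$,
some $\delta>0$ and all large $N$, the Walsh functions in the Paley numeration
satisfy
\begin{equation}
    \label{old}
    d_{N^{1-\delta}}(\{w_1,\ldots,w_N\},L_p[0,1])\le N^{-\delta}.
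\end{equation}
His proof gives $\delta$ of order $(2-p)^2/\log^2(2/(2-p))$. He also asked
whether the trigonometric system can be approximated with error $o(1)$ and
dimension $o(N)$.

Sinai~\cite{S26} answered this question positively, with dimension
$N\exp(-c_p\sqrt{\log N})$. Then Malykhin~\cite{M26} proved that for every
$\eta>0$ there is $a=a(\eta)>0$ such that
\begin{equation}
    \label{small_error}
    d_{N^{1-a}}(\widehat G,L_p(G))\le N^{1/2-1/p+\eta}
\end{equation}
for the set $\widehat G$ of characters of any abelian group $G$ of large order
$N$, and similarly for the trigonometric system. The error here is almost the
best possible. The dependence of $a$ on $\eta$ is not specified; in the
interpolation lemma on which the proof rests it is at most quadratic. The same
paper contains a lower bound.

\begin{theoremA}[{\cite[Theorem~1.1]{M26}}]
    Let $f_1,\ldots,f_N$ be a real or complex orthonormal system on a
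    probability space, with $\|f_k\|_\infty\le K$. Then for $1\le p<2$ and
    $1\le n\le N/4$,
    $$
    d_n(\{f_1,\ldots,f_N\},L_p)\ge
    c(p,K)\min\Bigl\{1,\Bigl(\frac{N^{p/2}}n\Bigr)^{1/p}\Bigr\}.
    $$
\end{theoremA}

So the least dimension that allows a good approximation was known to lie between
$N^{p/2}$ and $N^{1-a}$, with an unspecified small $a$. Our main result is an
upper bound of the same shape as Theorem~A.

\begin{theorem}
    \label{th_walsh}
    Let $1\le p<2$ and $\kappa(p):=\log_2(1+2^{p/2-1})$. For all $N\ge2$ and
    $n\ge1$,
    $$
    d_n(\{w_1,\ldots,w_N\},L_p[0,1])\le
    C\Bigl(\frac{N^{\kappa(p)}\log N}n\Bigr)^{1/p},
    $$
    where $C$ is an absolute constant.
\end{theorem}

The function $1-\kappa(p)$ is concave and vanishes at $p=2$, where its
derivative is $-1/4$. Also $\kappa(1)=0.7715\ldots$ Hence
\begin{equation}
    \label{saving}
    0.228\,(2-p)\le 1-\kappa(p)\le 0.25\,(2-p),\quad 1\le p<2.
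\end{equation}
By Theorem~A, no uniformly bounded orthonormal system admits a saving larger
than $0.5\,(2-p)$.

\paragraph{Trigonometric system and other characters.}
As $p\to2$, the same saving is achieved asymptotically on every finite abelian
group and on the circle.

\begin{theorem}
    \label{th_groups}
    There is a function $\gamma(p)$, $1\le p<2$, satisfying
    $$
    \gamma(p)\ge c(2-p),\qquad \lim_{p\to2}\frac{\gamma(p)}{2-p}=\frac14,
    $$
    with an absolute constant $c>0$, for which the following holds. Let $N\ge2$
    and let $\Phi$ be either the system $\{e(kx)\}_{|k|\le N}$ on $[0,1]$ or the
    set of characters of an abelian group of order $N$. Then for all $n\ge1$,
    $$
    d_n(\Phi,L_p)\le C(p)\Bigl(\frac{N^{1-\gamma(p)}\log N}n\Bigr)^{1/p}.
    $$
    For the trigonometric system this inequality also holds with $(2-p)/18$ in
    place of $\gamma(p)$.
\end{theorem}

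Substituting $n=N^{1-\delta}$ in Theorems~\ref{th_walsh},~\ref{th_groups} and~A,
we find the order of the best exponent in~\eqref{old}.

\begin{corollary}
    Let $\delta(p)$ be the supremum of those $\delta$ for which~\eqref{old}
    holds for all large $N$. Then
    $$
    0.228\,\frac{2-p}{p+1}\le\delta(p)\le0.5\,\frac{2-p}{p+1},\quad 1\le p<2.
    $$
    The same is true for the trigonometric system, with $1/18$ in place of
    $0.228$.
\end{corollary}

We have not determined the exact exponent. In particular, it remains open
whether $p/2$ in Theorem~A is optimal, a question raised in~\cite{M26}.

\begin{question}
    Can the exponent $\kappa(p)$ in Theorem~\ref{th_walsh} be decreased?
\end{question}

Our starting point is an observation of Sinai, refined in~\cite{M26}: a Fourier
matrix has eigenvalues of large multiplicity, so a very sparse change reduces its
rank by a constant factor. Those papers make such a change once in each tensor
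factor. We instead halve the rank many times, each time by an involution that
acts on a random half of all the factors. The resulting operator is a Riesz
product, that is, a signed sum over a random linear code. Random linear codes
were used in a similar spirit by Bravyi and Gosset~\cite{BG16} to shorten
expansions of tensor powers in the Euclidean norm.

\paragraph{Matrix rigidity.}
Theorems~\ref{th_walsh} and~\ref{th_groups} aim at a small dimension. The
opposite regime, that of a very small error, is tied to Valiant's notion of
rigidity~\cite{V77}, where one counts the entries that must be changed to reduce
the rank. Let $\F_G$ be the Fourier matrix (the character table) of a finite
abelian group $G$.

Dvir and Liu~\cite{DL20} proved that changing $N^\eps$ entries in each row and
column reduces the rank of $\F_G$, and of any circulant, to
$N\exp(-c_\eps\log^cN)$. Rank $N^{1-\delta}$ was known for Kronecker products of
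matrices of bounded order, see~\cite{AW17,DL20,K21}. In~\cite{M26} rank
$N^{1-\delta}$ is reached for all groups, with a bound on the $\ell_1$-norms of
the rows of the error rather than on the number of changes. We obtain all these
properties at once.

\begin{theorem}
    \label{th_rigidity}
    For every $\eps>0$ there are $\delta>0$ and $N_0$ such that the following
    holds. Let $G$ be an abelian group of order $N\ge N_0$, and let $A=\F_G$ or
    $A=(f(x-y))_{x,y\in G}$ with $|f|\le1$. Then there is a complex matrix $B$
    such that
    \begin{itemize}
        \item[(i)] $A-B$ has at most $N^\eps$ nonzero entries in each row and
            column,
        \item[(ii)] $\rank B\le N^{1-\delta}$,
        \item[(iii)] $\max_{x,y}|A_{x,y}-B_{x,y}|\le N^{1/2+\eps}$.
    \end{itemize}
\end{theorem}

This extends Statement~2.1 of~\cite{M22} from Walsh--Hadamard matrices to all
abelian groups, and it implies~\eqref{small_error}.

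\section{Approximation of Walsh functions}
\label{sec_walsh}

Theorems~\ref{th_walsh} and~\ref{th_groups} both follow from a general bound for
product functions. It is valid for real and for complex scalars.

\begin{statement}
    \label{stm_main}
    Let $1\le p\le2$ and let $X=X_1\times\cdots\times X_m$ be a product of finite
    sets. For each $i$ let $U_i$ be a linear operator on $L_p(X_i)$ with
    $U_i^2=I$. Let $W$ be a nonempty finite set of functions
    $v=v_1\otimes\cdots\otimes v_m$ such that
    $$
    \|v_i\|_p\le1,\quad \|U_iv_i\|_p^p\le\rho_i,\quad i=1,\ldots,m.
    $$
    Then for all $n\ge1$,
    $$
    d_n(W,L_p(X))^p\le\frac{32\log_2(2|W|)}n\,\prod_{i=1}^m\frac{|X_i|(1+\rho_i)}2.
    $$
\end{statement}

\begin{proof}
    Put $N:=|X|$ and $\beta:=\prod_i\frac{1+\rho_i}2$. We may assume that $n<N$.
    For $a\in\Z_2^m$ define
    $$
    U^a:=U_1^{a_1}\otimes\cdots\otimes U_m^{a_m}.
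    $$
    Then $U^aU^{a'}=U^{a+a'}$. The $L_p$-norm is multiplicative on tensor
    products, so for $v\in W$,
    \begin{equation}
        \label{mean}
        2^{-m}\sum_{a\in\Z_2^m}\|U^av\|_p^p\le
        2^{-m}\sum_{a\in\Z_2^m}\,\prod_{i\colon a_i=1}\rho_i=\beta.
    \end{equation}

    Fix an integer $s\ge1$. Choose vectors $a^1,\ldots,a^s\in\Z_2^m$ and signs
    $\xi_1,\ldots,\xi_s$ uniformly and independently, and form the Riesz product
    $$
    T:=\prod_{j=1}^s(I+\xi_jU^{a^j})=\sum_{J\subset\{1,\ldots,s\}}\xi_JU^{a^J},
    \quad \xi_J:=\prod_{j\in J}\xi_j,\quad a^J:=\sum_{j\in J}a^j.
    $$

    Step 1: the rank. The operator $2^{-s}T$ is a product of commuting
    projections. So it is a projection, and its rank equals its trace. Since
    $\E T=I$, we get
    \begin{equation}
        \label{rank}
        \E\rank T=2^{-s}N.
    \end{equation}

    Step 2: the error. The variables $\xi_J$ are orthonormal and $p\le2$. Hence
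    for any scalars $z_J$,
    $$
    \E\Bigl|\sum_J\xi_Jz_J\Bigr|^p\le\Bigl(\sum_J|z_J|^2\Bigr)^{p/2}\le\sum_J|z_J|^p.
    $$
    For fixed $a^1,\ldots,a^s$ we apply this at each point of $X$ to
    $Tv-v=\sum_{J\ne\varnothing}\xi_JU^{a^J}v$. For $J\ne\varnothing$ the vector
    $a^J$ is uniformly distributed in $\Z_2^m$. So~\eqref{mean} gives
    \begin{equation}
        \label{error}
        \E\|Tv-v\|_p^p\le\sum_{J\ne\varnothing}\E\|U^{a^J}v\|_p^p\le2^s\beta,\quad v\in W.
    \end{equation}

    Step 3: one space for all functions. By~\eqref{rank}, \eqref{error} and
    Markov's inequality, for each $v\in W$ the event
    \begin{equation}
        \label{good}
        \rank T\le4\cdot2^{-s}N,\qquad \|Tv-v\|_p^p\le4\cdot2^s\beta
    \end{equation}
    has probability at least $1/2$. Take $l:=\lfloor\log_2(2|W|)\rfloor$
    independent copies of $T$. As $2^{-l}|W|<1$, there is a realization in which
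    every $v\in W$ satisfies~\eqref{good} for at least one copy. Let $Q$ be the
    sum of the ranges of those copies whose rank is at most $4\cdot2^{-s}N$. Then
    $\dim Q\le4l\,2^{-s}N$, and every $v\in W$ is within $(4\cdot2^s\beta)^{1/p}$
    of $Q$.

    Finally, choose $s$ so that $4lN/n\le2^s<8lN/n$. Then $\dim Q\le n$ and
    $4\cdot2^s\beta\le32lN\beta/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_walsh}]
    Let $N<2^m\le2N$. The functions $w_1,\ldots,w_N$ are constant on the dyadic
    intervals of length $2^{-m}$. We label these intervals by $X=\{0,1\}^m$. Each
    $w_k$ then becomes a tensor product of vectors $(1,1)$ and $(1,-1)$. The
    involution
    $$
    U_i:=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}
    $$
    maps these two vectors to $(\sqrt2,0)$ and $(0,\sqrt2)$. So
    Statement~\ref{stm_main} applies with $\rho_i=2^{p/2-1}$, and the product in
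    it equals $(1+2^{p/2-1})^m\le(2N)^{\kappa(p)}$.
\end{proof}

The proof shows where the gap with Theorem~A comes from. The operator
$U_1\otimes\cdots\otimes U_m$ concentrates a Walsh function at one point. A
typical $U^a$ acts only on half of the coordinates, and concentrates it on about
$\sqrt N$ points.

\section{Trigonometric system and finite abelian groups}
\label{sec_groups}

Let $G=\Z_{N_1}\times\cdots\times\Z_{N_h}$ have order $N$. We write
$x\cdot y:=\sum x_iy_i/N_i$ and $\F_G=(e(x\cdot y))_{x,y\in G}$. The role of the
involution will be played by the Hartley matrix
$$
U_G:=N^{-1/2}(\bar\alpha\F_G+\alpha\overline{\F_G}),\quad \alpha:=\frac{1+i}2.
$$
It is real and symmetric. Let $J$ be the permutation matrix of $x\mapsto-x$. We
have $\F_G^2=NJ$, $\F_G\overline{\F_G}=NI$, $\alpha^2+\bar\alpha^2=0$ and
$2|\alpha|^2=1$. Therefore
\begin{equation}
    \label{hartley}
    U_G^2=I,\qquad U_G\F_G=\F_GU_G=\sqrt N(\alpha I+\bar\alpha J).
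\end{equation}

\begin{statement}
    \label{stm_hartley}
    Let $|G|=q\ge2$. Suppose that either $v$ is a character of $G$, or
    $G=\Z_q$ and $v(j)=e(jy)$, $0\le j<q$, for some $y\in\R$. Then for
    $1\le p\le2$,
    $$
    \|U_Gv\|_p^p\le\lambda(q)^{2-p},\quad \lambda(q):=\sqrt{2/q}\,(3+\ln q).
    $$
\end{statement}

\begin{proof}
    H\"older's inequality gives $\|u\|_p^p\le\|u\|_1^{2-p}\|u\|_2^{2p-2}$, and
    $\|U_Gv\|_2=1$. So it is enough to consider $p=1$. For a character,
    \eqref{hartley} gives $\|U_Gv\|_1\le\sqrt{2/q}$. In the second case,
    $$
    (U_Gv)(l)=q^{-1/2}\bigl(\bar\alpha K(y+l/q)+\alpha K(y-l/q)\bigr),
    \quad K(x):=\sum_{j=0}^{q-1}e(jx).
    $$
    We have $|K(x)|\le\min\{q,1/(2\|x\|)\}$, where $\|x\|$ is the distance from
    $x$ to $\Z$. For each integer $j\ge0$, at most two of the $q$ points
    $x=y+l/q$ satisfy $j/q\le\|x\|<(j+1)/q$. Hence
    $$
    \frac1q\sum_{l=0}^{q-1}|K(y+l/q)|\le2+\sum_{1\le j\le q/2}\frac1j\le3+\ln q.
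    $$
    The same holds for $y-l/q$, and $2|\alpha|=\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_groups}]
    Put $t:=2-p$ and
    $$
    g(q,t):=\frac1{\ln q}\,\ln\frac2{1+\lambda(q)^t},\quad\mbox{so that }
    \frac{1+\lambda(q)^t}2=q^{-g(q,t)}.
    $$

    Step 1: finite groups. Fix an integer $b\ge2$ and let
    $G=\Z_{N_1}\times\cdots\times\Z_{N_h}$. We combine the factors with $N_i<b$
    into groups of order between $b$ and $b^2$. One group $X_0$ of order less
    than $b$ (possibly trivial) is left over.

    For a factor with $N_i\ge b$, choose $r\ge0$ with $b^{r+1}\le N_i<b^{r+2}$ and
    put $b':=\lceil N_i/b^r\rceil$. Then $b\le b'\le b^2$ and
    $N_i\le b^rb'\le(1+1/b)N_i$. Write each integer $0\le x<b^rb'$ as
    $x=\sum_{l=0}^rx_lb^l$, with $0\le x_l<b$ for $l<r$ and $0\le x_r<b'$. A
    character of $\Z_{N_i}$ extends to these $x$ as
    $$
    e(kx/N_i)=\prod_{l=0}^re(x_ly_l),\quad y_l:=kb^l/N_i.
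    $$

    In this way $G$ becomes a subset of $X=X_0\times X_1\times\cdots\times X_m$,
    where $b\le|X_j|\le b^2$ for $j\ge1$ and $|X|\le Ne^{m/b}$. Every character
    of $G$ is the restriction of a product function whose factors with $j\ge1$
    are covered by Statement~\ref{stm_hartley}. We apply
    Statement~\ref{stm_main} with the Hartley matrices for $j\ge1$, and with
    $U_0=I$, $\rho_0=1$. Restriction from $X$ to $G$ increases $\|\cdot\|_p^p$ at
    most $|X|/N$ times. So
    $$
    d_n(\widehat G,L_p(G))^p\le\frac{32N\log_2(2N)}n\,
    \prod_{j=1}^m e^{2/b}\,|X_j|^{-g(|X_j|,t)}.
    $$
    Define
    $$
    \gamma_b(t):=\min_{b\le q\le b^2}\Bigl(g(q,t)-\frac2{b\ln q}\Bigr)\le1.
    $$
    Since $\prod_{j\ge1}|X_j|\ge N/b$, we obtain
    \begin{equation}
        \label{group_bound}
        d_n(\widehat G,L_p(G))^p\le\frac{32b\,N^{1-\gamma_b(t)}\log_2(2N)}n,
        \quad\mbox{if $\gamma_b(t)\ge0$.}
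    \end{equation}

    Step 2: the choice of $b$. We have $\ln(1/\lambda(q))=\frac12\ln q+O(\ln\ln q)$
    for large $q$, and
    $$
    \ln\frac2{1+e^{-u}}=\frac u2-\ln\cosh\frac u2=\frac u2+O(u^2).
    $$
    Therefore
    $$
    g(q,t)=\frac t4+O\Bigl(t\,\frac{\ln\ln q}{\ln q}+t^2\ln q\Bigr).
    $$
    For $b(t):=\lceil\exp(t^{-1/2})\rceil$ this gives
    $\gamma_{b(t)}(t)=t/4+O(t^{3/2}\ln(1/t))$ as $t\to0$. Fix $t_0\in(0,1)$ such
    that $\gamma_{b(t)}(t)\ge t/5$ for $t\le t_0$, and put
    $$
    \gamma(p):=\gamma_{b(\min\{t,t_0\})}(t).
    $$
    If $g(q,t_0)>0$, then $\lambda(q)<1$ and $g(q,t)$ increases in $t$. Hence
    $\gamma(p)\ge t_0/5$ for $t>t_0$. So $\gamma$ has the required properties, and
    \eqref{group_bound} proves the theorem for finite groups.

    Step 3: the circle. Let $M\ge3N$. Take the Fej\'er kernels
    $\Psi_L(x):=\sum_{|l|<L}(1-|l|/L)e(lx)$ and the de la Vall\'ee Poussin kernel
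    $V:=2\Psi_{2N}-\Psi_N$. Define an operator from $L_p(\Z_M)$ to $L_p[0,1]$ by
    $$
    Ru(x):=\frac1M\sum_{j=0}^{M-1}u(j)V(x-j/M).
    $$
    For $L\le M$ we have $\Psi_L\ge0$, $\int_0^1\Psi_L=1$ and
    $\frac1M\sum_j\Psi_L(x-j/M)\equiv1$. By Jensen's inequality, $\|R\|\le3$.
    Further, $\widehat V(l)=1$ for $|l|\le N$ and $\widehat V(l)=0$ for
    $|l|\ge2N$. So $R$ maps the character $e(kj/M)$ to $e(kx)$ whenever
    $|k|\le N$. Thus
    \begin{equation}
        \label{transfer}
        d_n(\{e(kx)\}_{|k|\le N},L_p[0,1])\le3\,d_n(\widehat{\Z_M},L_p(\Z_M)).
    \end{equation}
    With $M=3N$ we get the bound with exponent $\gamma(p)$.

    To get the explicit exponent, take $b=2^{12}$ and $M=b^m$ with $3N\le M<3bN$.
    The characters of $\Z_M$ factor over the $m$ digits in base $b$, with no
    extension needed. Statements~\ref{stm_main} and~\ref{stm_hartley} give
    $$
    d_n(\widehat{\Z_M},L_p(\Z_M))^p\le\frac{32M^{1-g(b,t)}\log_2(2M)}n.
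    $$
    Here $\lambda(b)<0.251$, so $g(b,1)>0.056>1/18$. The function $g(b,t)$ is
    concave in $t$ and $g(b,0)=0$, so $g(b,t)\ge t/18$ for $0\le t\le1$. Now
    apply~\eqref{transfer}.
\end{proof}

\section{Non-rigidity of Fourier and circulant matrices}
\label{sec_rigidity}

We say that a matrix $A$ of order $N$ has \textit{type} $(r,D)$ if $A=B+E$, where
$\rank B\le r$, the matrix $E$ has at most $D$ nonzero entries in each row and
column, and its spectral norm satisfies $\|E\|\le D\sqrt N$. The type is
preserved when rows or columns are permuted or multiplied by unimodular numbers.

The first two statements adapt known arguments. Statement~\ref{stm_product} is
the interpolation method of~\cite{AW17} in the spectral form given
in~\cite{M26}. Statement~\ref{stm_diag} is the diagonalization argument
of~\cite{DL20}, with a norm estimate added.

\begin{statement}
    \label{stm_product}
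    Let $G=G_1\times\cdots\times G_m$, $|G|=N$, $|G_i|\le R$, and
    $0<\theta<1$. Then $\F_G$ has type $(2e^{-\theta^2m/2}N,\,(4R^\theta)^m)$.
\end{statement}

\begin{proof}
    Let $U_i$ be the matrix $U_{G_i}$ acting on the $i$-th coordinate.
    By~\eqref{hartley}, $\F_G=\sqrt N\,S\,U_1\cdots U_m$, where $S$ is unitary
    and has at most $2^m$ nonzero entries in each row and column. Put
    $\Sigma:=\sum_i(I-U_i)/2$.

    The $U_i$ have a common orthonormal eigenbasis consisting of tensor products.
    On a random vector of this basis, the eigenvalue $\sigma$ of $\Sigma$ is a sum
    of $m$ independent $0/1$ variables, and the eigenvalue of $U_1\cdots U_m$ is
    $(-1)^\sigma$. By Hoeffding's inequality, $|\sigma-\E\sigma|\le\theta m/2$ for
    all but $2e^{-\theta^2m/2}N$ basis vectors.

    Let $j_0,\ldots,j_0+d$ be the integers in $[0,m]$ lying within $\theta m/2$
    of $\E\sigma$, so that $d\le\theta m$. (If there are none, the rank bound is
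    at least $N$ and we take $E=0$.) The polynomial
    $$
    P(x):=(-1)^{j_0}\sum_{l=0}^d(-2)^l\binom{x-j_0}l
    $$
    equals $(-1)^x$ at these integers. For integer $x\in[0,m]$ and $l\le d$ we
    have $|\binom{x-j_0}l|\le\binom ml$, because $j_0+d\le m$. So
    $|P(x)|\le3^m$.

    Put $E:=\sqrt N\,S\,P(\Sigma)$. Then $\rank(\F_G-E)\le2e^{-\theta^2m/2}N$ and
    $\|E\|\le3^m\sqrt N$. The entry $P(\Sigma)_{x,y}$ vanishes if $x$ and $y$
    differ in more than $d$ coordinates. Hence $E$ has at most $2^m\cdot2^mR^d$
    nonzero entries in each row and column.
\end{proof}

\begin{statement}
    \label{stm_diag}
    If $\F_G$ has type $(r,D)$ and $|f|\le1$ on $G$, then the matrix
    $A=(f(x+y))_{x,y\in G}$ has type $(2r+ND^{-2},\,D^3)$, where $N=|G|$.
\end{statement}

\begin{proof}
    We have $A=\F_G\Lambda\F_G$, where $\Lambda$ is the diagonal matrix of the
    Fourier coefficients of $f$. Write $\Lambda=\Lambda_0+\Lambda_1$, where
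    $\Lambda_1$ contains the coefficients of modulus greater than $D/\sqrt N$. By
    Parseval's identity, $\rank\Lambda_1\le ND^{-2}$. If $\F_G=B+E$ as in the
    definition of the type, then
    $$
    A-E\Lambda_0E=\F_G\Lambda_1\F_G+B\Lambda_0\F_G+E\Lambda_0B.
    $$
    The right side has rank at most $ND^{-2}+2r$. The matrix $E\Lambda_0E$ has at
    most $D^2$ nonzero entries in each row and column, and its norm is at most
    $D^3\sqrt N$.
\end{proof}

To treat large cyclic groups we replace integers by their digit vectors and add
these without carries. This costs a constant factor per digit. If the digits lie
in a cyclic group with many prime factors, Statement~\ref{stm_product} saves a
larger constant per digit.

\begin{statement}
    \label{stm_large}
    For every $\theta\in(0,1)$ there are $L\ge4^{1/\theta}$ and $\delta_1>0$ with
    the following property. If $G=\Z_{N_1}\times\cdots\times\Z_{N_h}$, all
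    $N_i\ge L$, and $N=|G|$, then $\F_G$ has type
    $(5N^{1-\delta_1},\,N^{24\theta})$.
\end{statement}

\begin{proof}
    Choose an integer $r$ with $e^{-\theta^2r/2}\le1/12$; note that $r\ge5$. Then
    choose $Q\ge4^{1/\theta}$ so large that $[Q,Q^2]$ contains $r$ distinct
    primes. Let $q$ be their product, $b:=\lfloor q/2\rfloor$ and $L:=b^b$. We
    have $36\le q\le3b$ and $L\ge Q$.

    Put $k_i:=\lceil\log_bN_i\rceil$. Since $k_i\ge b$, we have
    $b^{k_i}\le bN_i\le2^{k_i}N_i$. Let $k:=\sum k_i$, $G':=\Z_q^k$ and
    $N':=q^k$. Then
    $$
    N\le N'\le6^kN,\qquad N'\le N^2;
    $$
    the last inequality follows from the previous one and $6^k\le\sqrt{N'}$.

    Identify $G$ with the set of integer vectors $x$ such that $0\le x_i<N_i$.
    Let $\iota(x)\in G'$ be the list of all base $b$ digits of $x_1,\ldots,x_h$.
    A sum of two digits is less than $q$, so $\iota(x)+\iota(y)\in G'$ determines
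    the integer vector $x+y$. For $\varphi(x):=e(\sum_ix_i^2/(2N_i))$, $x\in\Z^h$,
    we have Bluestein's identity~\cite{B70}
    $$
    e(x\cdot y)=\varphi(x+y)\,\overline{\varphi(x)}\,\overline{\varphi(y)}.
    $$
    So, up to unimodular factors in rows and columns, $\F_G$ is a submatrix of
    $A'=(f(z+z'))_{z,z'\in G'}$ for some $f$ with $|f|\le1$.

    By the Chinese remainder theorem, $G'$ is a product of $m=rk$ groups with
    orders in $[Q,Q^2]$. Statement~\ref{stm_product} shows that $\F_{G'}$ has type
    $(2\cdot12^{-k}N',D)$, where $D:=(4Q^{2\theta})^m$. Note that
    $$
    12^k\le D\le Q^{3\theta m}\le(N')^{3\theta}\le N^{6\theta}.
    $$
    By Statement~\ref{stm_diag}, $A'$ has type $(5\cdot12^{-k}N',D^3)$. Now pass
    to the submatrix. We have $12^{-k}N'\le2^{-k}N$ and
    $D^3\sqrt{N'}\le D^4\sqrt N$, so $\F_G$ has type $(5\cdot2^{-k}N,D^4)$.
    Finally, $2^k\ge N^{\delta_1}$ for $\delta_1:=1/\log_2q$.
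\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_rigidity}]
    Assume that $\eps<1$, put $\theta:=\eps/144$, and take $L$ and $\delta_1$ from
    Statement~\ref{stm_large}. Let $N^\theta\ge L$. Write $G=G_1\times G_2$, where
    $G_1$ is a product of cyclic groups of order at least $L$, and $G_2$ is a
    product of cyclic groups of order less than $L$.

    If $|G_2|\ge L$, we can combine its factors into $m$ groups of order between
    $L$ and $L^3$. Then $L^m\le|G_2|\le L^{3m}$. As $L^\theta\ge4$,
    Statement~\ref{stm_product} shows that $\F_{G_2}$ has type
    $(2|G_2|^{1-\delta_2},|G_2|^{4\theta})$, where $\delta_2:=\theta^2/(6\ln L)$.

    Put $\delta_0:=\theta\min\{\delta_1,\delta_2\}$. For $j=1,2$ the matrix
    $\F_{G_j}$ has type
    $$
    (5|G_j|N^{-\delta_0},\,N^{24\theta}).
    $$
    Indeed, if $|G_j|\ge N^\theta$, this follows from Statement~\ref{stm_large}
    or from the previous paragraph. If $|G_j|<N^\theta$, we simply take $B=0$.

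    Let $\F_{G_j}=B_j+E_j$ be the corresponding decompositions. Then
    $$
    \F_G-E_1\otimes E_2=B_1\otimes\F_{G_2}+E_1\otimes B_2,
    $$
    so $\F_G$ has type $(10N^{1-\delta_0},N^{48\theta})$. By
    Statement~\ref{stm_diag} and a permutation of columns, every matrix
    $(f(x-y))$ with $|f|\le1$ has type $(21N^{1-\delta_0},N^{144\theta})$. The
    entries of a matrix do not exceed its spectral norm. Hence (i)--(iii) hold
    with $\delta=\delta_0/2$ for all large $N$.
\end{proof}

\end{document}
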